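\documentclass[amsmath,amssymb,aps]{revtex4}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Dimension-free entanglement bounds for quantum states via the rank of the realignment matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state is a product state exactly when its realignment matrix has rank $r=1$. We extend this criterion to every rank. We prove that the canonical purification of the state has weight at most $C(r-1)/\ln^2(k+1)$ outside its $k$ largest Schmidt coefficients, where $C$ is an absolute constant. Hence the reflected entropy, the entanglement of purification and the entanglement of formation are $O(\sqrt{r-1})$ in all dimensions. The mutual information is at most $\ln r$. Polylogarithmic decay in $k$ is unavoidable: already at $r=4$, approximation within trace distance $\delta$ can require Schmidt number $\exp(\Omega(\delta^{-1/5}))$. For multipartite systems we extend the equivalence of semiproduct and fully product states to arbitrary ranks. We also show that every matrix product density operator obeys an area law for the entanglement of purification and has an approximate local purification of subexponential bond dimension.
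\end{abstract}

\maketitle

\section{Introduction}

Entanglement is a basic resource of quantum information processing \cite{HHHH}, and its amount governs how well a many-body state can be described by a tensor network. For mixed states this amount is hard to compute. It is therefore useful to bound it by quantities that need only linear algebra.

One such quantity is the rank $r$ of the realignment matrix, also called the operator Schmidt rank. Qi, Gao and Yan \cite{QGY} showed that a bipartite state is a product state if and only if $r=1$. They also showed that a multipartite state is fully product once this holds for each party against the rest. States with $r=2$ are separable \cite{Cariello,DDN}, and so are states with $r=3$ when one party is a qubit \cite{Cariello,VM}. These results suggest asking whether a state of small $r$ can always be prepared locally from a small shared state.

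For exact preparation the answer is no: there are states with $r=3$ whose purifications need arbitrarily large Schmidt rank \cite{DSPC}. The approximate purifications of Ref.~\cite{DSPC} have an error that depends on the spectrum and the dimension. Dimension-free approximations are known in Schatten $p$-norms with $p>1$, but the corresponding bounds in the trace norm depend on the dimension \cite{DKN}.

The question matters for matrix product density operators (MPDOs), whose bond dimension is the largest realignment rank along the chain. Their mutual information obeys an area law if a local purification of bounded bond dimension is assumed \cite{WVHC,SASC}, or if the state is classical \cite{RV}. Whether the bond dimension alone bounds it is listed as unknown in the recent work \cite{SCTS}. Area laws for purifications are known for Gibbs states \cite{KAA,SH}. In the converse direction, a small R\'enyi entanglement of purification gives a good MPDO approximation \cite{GMSC}.

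In this paper we show that for approximate preparation the answer is yes, with no assumption besides the rank. Our central result is
\[
\min_{\operatorname{rank}Z^R\le k}\|\sqrt\rho-Z\|_2^2\le\frac{C\,(r-1)}{\ln^2(k+1)}\qquad(k\ge1),
\]
where $Z^R$ is the realignment of $Z$ and $C$ is an absolute constant. The product criterion of Ref.~\cite{QGY} is the case $r=k=1$. The inequality bounds the entanglement of purification and the entanglement of formation by $O(\sqrt r)$. To our knowledge, no bound on either in terms of $r$ alone was known for any $r\ge3$. Since $\sqrt\rho$ does not depend on the partition, the result applies to all cuts of a multipartite state at once.

Section II fixes notation and recalls three tools from matrix analysis. Section III proves the bipartite bound and shows that polynomial decay in $k$ is impossible. Section IV treats multipartite states and MPDOs. Section V concludes.

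\section{Preliminaries}

All states act on finite-dimensional spaces. We write $\|\cdot\|_p$ for the Schatten norms, $\|\cdot\|$ for the operator norm, and $X_\pm$ for the positive and negative parts of a Hermitian matrix $X=X_+-X_-$. The trace distance of two states is $\frac12\|\rho-\sigma\|_1$. Entropies are in natural units.

The realignment of an operator $Z$ on $\mathcal H_A\otimes\mathcal H_B$ is the matrix
\[
(Z^R)_{(a,a'),(b,b')}=\langle ab|Z|a'b'\rangle .
\]
Its singular value decomposition gives $Z=\sum_js_jU_j\otimes V_j$, where $\{U_j\}$ and $\{V_j\}$ are orthonormal in the Hilbert--Schmidt inner product. We put
\[
\|Z\|_{R,p}=\|Z^R\|_p .
\]
Then $\|Z\|_{R,2}=\|Z\|_2$ and $\|X\otimes Y\|_{R,p}=\|X\|_2\|Y\|_2$. Multiplying $Z$ by product unitaries leaves all these norms unchanged.

The canonical purification of a state $\rho$ is the unit vector $|\sqrt\rho\rangle$ on $AA'BB'$ whose coefficient matrix across $AA'|BB'$ is $(\sqrt\rho)^R$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the squared singular values of this matrix, and define
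\begin{equation}
\varepsilon_k(\rho)=\sum_{j>k}\lambda_j=\min_{\operatorname{rank}Z^R\le k}\|\sqrt\rho-Z\|_2^2,
\qquad S_R(\rho)=-\sum_j\lambda_j\ln\lambda_j .
\end{equation}
The quantity $S_R$ is the reflected entropy \cite{DF}. The entanglement of purification $E_P$ is the least entanglement entropy across $AA'|BB'$ over all purifications \cite{THLD}. The entanglement of formation $E_F$ does not increase when the ancillas are discarded, so
\begin{equation}
E_F\le E_P\le S_R .\label{chain}
\end{equation}

The purification rank of $\rho$ is the least Schmidt rank of a purification. The Schmidt number of $\rho$ is the least $k$ such that $\rho$ is a mixture of pure states of Schmidt rank at most $k$. It never exceeds the purification rank.

\emph{Lemma 1} \cite{PS}~~If $X,Y\ge0$, then $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$.

\emph{Lemma 2} \cite{GK,Davies}~~There is an absolute constant $c_0\ge1$ with the following property. For any matrix $M$ and real numbers $x_i,y_j$, let $M'_{ij}=M_{ij}$ if $x_i>y_j$ and $M'_{ij}=0$ otherwise. Then $\|M'\|_{4/3}\le c_0\|M\|_{4/3}$.

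This is Macaev's theorem on triangular truncation. It is usually stated for $x_i=i$ and $y_j=j$. The form above follows by permuting rows and columns and inserting zero ones.

\emph{Lemma 3} \cite{Stein}~~Let $\mathcal T_\zeta$ be linear maps on a space of matrices, depending analytically on $\zeta\in\mathbb C$ and bounded on the strip $0\le\operatorname{Re}\zeta\le1$. Suppose that $\|\mathcal T_\zeta M\|_1\le K\|M\|_1$ for $\operatorname{Re}\zeta=0$ and $\|\mathcal T_\zeta M\|_2\le K\|M\|_2$ for $\operatorname{Re}\zeta=1$, for all $M$. Then $\|\mathcal T_{1/2}M\|_{4/3}\le K\|M\|_{4/3}$.

\section{Entanglement bounds for bipartite states via the rank of the realignment matrix}

In this section $\rho$ is a bipartite state and $r=\operatorname{rank}\rho^R$. We first dominate $\rho$ by a multiple of a product state $\tau$. We then show that the moments of the function $u\mapsto(\rho-u^2\tau)_+^{1/2}$ have controlled realignment norms. Finally we recover $\sqrt\rho$, the value at $u=0$, from these moments.

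Building purifications from polynomial approximations of a square root is an idea of Refs.~\cite{DSPC,Barvinok}, and the moments play the role of those polynomials here. The first lemma uses an Auerbach basis, a tool applied to MPDOs in Ref.~\cite{GMSC}.

\emph{Lemma 4}~~There is a state $\sigma$ on $\mathcal H_B$ with $\rho\le r\,\rho_A\otimes\sigma$. In particular, the mutual information satisfies $I(A:B)\le\ln r$.

\emph{Proof}~~The matrices $\Tr_A[(M\otimes I)\rho]$ with $M$ Hermitian form a real space of dimension $r$. Equip it with the trace norm. By Auerbach's lemma it has a basis $B_1,\dots,B_r$ of unit vectors whose coordinate functionals have norm one. By the Hahn--Banach theorem these functionals are $\Tr(F_i\,\cdot\,)$ with $F_i$ Hermitian and $\|F_i\|=1$. Hence
\[
\rho=\sum_{i=1}^rA_i\otimes B_i,\qquad A_i=\Tr_B[(I\otimes F_i)\rho],\qquad-\rho_A\le A_i\le\rho_A .
\]
It follows that $A_i\otimes B_i=A_i\otimes(B_i)_+-A_i\otimes(B_i)_-\le\rho_A\otimes|B_i|$. So we may take $\sigma=r^{-1}\sum_i|B_i|$. Operator monotonicity of the logarithm then bounds the relative entropy, and $I(A:B)\le D(\rho\|\rho_A\otimes\sigma)\le\ln r$. \hfill$\square$

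From now on we restrict $\mathcal H_A$ and $\mathcal H_B$ to the supports of $\rho_A$ and $\rho_B$. This changes neither $r$ nor $\varepsilon_k(\rho)$. It makes $\rho_A$ and $\sigma\ge\rho_B/r$ invertible.

\emph{Lemma 5}~~Let $K=4r$. There is an invertible product state $\tau=\mu\otimes\nu$ such that $\rho\le K\tau$, and such that $Q=\tau^{-1/4}\rho\,\tau^{-3/4}$ satisfies
\begin{equation}
\|QZ\|_{R,4/3}\le K\|Z\|_{R,4/3}\quad\text{for every }Z.\label{Q}
\end{equation}

\emph{Proof}~~Put $\tau_0=\rho_A\otimes\sigma$. Lemma 4 gives $\|\rho^{1/2}\tau_0^{-1}\rho^{1/2}\|\le r$, so $\|\rho\,\tau_0^{-1/2}\|_2^2\le r$. The realignment of $\rho\,\tau_0^{-1/2}$ has rank $r$, so its trace norm is at most $\sqrt r\cdot\sqrt r=r$. Its singular value decomposition therefore gives
\[
\rho=\sum_{i=1}^rX_i\rho_A^{1/2}\otimes Y_i\sigma^{1/2},\qquad\sum_i\|X_i\|_2^2=\sum_i\|Y_i\|_2^2\le r .
\]

Let $X=(r^{-1}\sum_iX_i^\dagger X_i)^{1/2}$ and $\gamma=(\rho_A^{1/2}X^2\rho_A^{1/2})^{1/2}$. Then $\Tr\gamma=\|X\rho_A^{1/2}\|_1\le\|X\|_2\le1$. The trace of $(\rho_A^2+\gamma^2)^{1/2}$ is the trace norm of the block column with entries $\rho_A$ and $\gamma$, so it is at most $2$. Let $\mu$ be the state proportional to $(\rho_A^2+\gamma^2)^{1/2}$. Then $\gamma^2\le4\mu^2$, and operator monotonicity of the square root gives $\rho_A\le2\mu$. Define $\nu$ in the same way from $\sigma$ and the $Y_i$. We obtain $\rho\le4r\,\mu\otimes\nu$.

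With $x_i=X_i\rho_A^{1/2}\mu^{-1}$ and $y_i=Y_i\sigma^{1/2}\nu^{-1}$ we also have
\[
\rho\,\tau^{-1}=\sum_ix_i\otimes y_i,\qquad\sum_ix_i^\dagger x_i=r\mu^{-1}\gamma^2\mu^{-1}\le KI,\qquad\sum_iy_i^\dagger y_i\le KI .
\]
By the Cauchy--Schwarz inequality,
\[
\|\rho\,\tau^{-1}(U\otimes V)\|_{R,1}\le\sum_i\|x_iU\|_2\|y_iV\|_2\le K\|U\|_2\|V\|_2 .
\]
Summing over the singular value decomposition of $Z^R$ gives $\|\rho\,\tau^{-1}Z\|_{R,1}\le K\|Z\|_{R,1}$.

Now consider the maps $Z^R\mapsto(\tau^{-\zeta/2}\rho\,\tau^{\zeta/2-1}Z)^R$. Imaginary powers of $\tau$ are product unitaries. So for $\operatorname{Re}\zeta=0$ these maps are bounded by $K$ in the trace norm. For $\operatorname{Re}\zeta=1$ they are bounded by $\|\tau^{-1/2}\rho\,\tau^{-1/2}\|\le K$ in the Hilbert--Schmidt norm. Lemma 3 gives (\ref{Q}). \hfill$\square$

With this $\tau$, define
\begin{equation}
f(u)=(\rho-u^2\tau)_+^{1/2},\qquad M_n=\int_{\mathbb R}u^{2n}f(u)\,du\qquad(n=0,1,2,\dots).
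\end{equation}
The function $f$ vanishes for $|u|\ge\sqrt K$, and $f(0)=\sqrt\rho$. The next identity is a square-root analogue of the operator layer cake formula of Cheng and Liu \cite{CL}.

\emph{Lemma 6}~~For every $n\ge0$,
\begin{equation}
M_n=\int_0^\infty t^{1/2}(\tau+t)^{-1}\big[\rho(\tau+t)^{-1}\big]^{n+1}dt .\label{mom}
\end{equation}

\emph{Proof}~~Denote the right-hand side by $J_n$. The principal square root of a matrix with no spectrum on $(-\infty,0]$ is
\begin{equation}
X^{1/2}=\frac1\pi\int_0^\infty t^{-1/2}X(X+t)^{-1}dt .\label{root}
\end{equation}
If $X+X^\dagger\ge0$, then $\|X(X+t)^{-1}\|\le\min\{2,\|X\|/t\}$. By dominated convergence, (\ref{root}) is continuous on the closed cone of such matrices.

Let $w\in\mathbb C\setminus[-\sqrt K,\sqrt K]$. Every point in the numerical range of $\tau-w^{-2}\rho$ has the form $a(1-b/w^2)$ with $a>0$ and $0\le b\le K$, and so lies outside $(-\infty,0]$. Hence
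\[
G(w)=w\,(\tau-w^{-2}\rho)^{1/2}
\]
is analytic there, and $G(\bar w)=G(w)^\dagger$. For $|w|>\sqrt K$, expanding the resolvent in (\ref{root}) gives
\begin{equation}
G(w)=w\,\tau^{1/2}-\frac1\pi\sum_{n\ge0}w^{-2n-1}J_n .\label{laurent}
\end{equation}

For $\operatorname{Im}w>0$ we have $G(w)=i(\rho-w^2\tau)^{1/2}$, since both sides are analytic there and agree on the imaginary axis. In the quadrant $\operatorname{Im}w>0$, $\pm\operatorname{Re}w\ge0$, the matrix $X=\pm i(\rho-w^2\tau)$ satisfies $X+X^\dagger\ge0$, and $(\rho-w^2\tau)^{1/2}=e^{\mp i\pi/4}X^{1/2}$. So $G$ extends continuously to the real axis from above, with
\[
G(u+i0)=if(u)+\operatorname{sgn}(u)\,(\rho-u^2\tau)_-^{1/2}.
\]
The limit from below is the adjoint, so $G(u+i0)-G(u-i0)=2if(u)$.

Integrate $w^{2n}G(w)$ counterclockwise over a large circle. By (\ref{laurent}) the result is $-2iJ_n$. Shrinking the contour onto $[-\sqrt K,\sqrt K]$ gives $-2iM_n$. \hfill$\square$

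\emph{Lemma 7}~~With $L=c_0K$, we have $\|M_n\|_{R,4/3}\le2\sqrt2\,\pi L^{n+1}$.

\emph{Proof}~~Let $\chi(x)=x/(1+x)$ and $h(x)=x^{1/4}/(1+x)$. Substituting $\rho=\tau^{1/4}Q\tau^{3/4}$ in (\ref{mom}) gives
\begin{equation}
M_n=\int_0^\infty h(\tau/t)\,Q\,\big[\chi(\tau/t)\,Q\big]^n\tau^{1/2}\,h(\tau/t)\,\frac{dt}t .\label{mom2}
\end{equation}
Define the maps $\Delta(Z)=\tau Z\tau^{-1}$ and $\mathcal Q(Z)=QZ$. If $\Pi_a$ is the spectral projector of $\tau$ for the eigenvalue $a$, then $(\phi(\Delta)Z)\Pi_a=\phi(\tau/a)Z\Pi_a$ for any function $\phi$. Multiply (\ref{mom2}) on the right by $\Pi_a$, replace $t$ by $at$, and sum over $a$. This yields
\begin{equation}
M_n=\int_0^\infty h(1/t)\;h(\Delta/t)\,\mathcal Q\,\big[\chi(\Delta/t)\,\mathcal Q\big]^n(\tau^{1/2})\,\frac{dt}t .\label{mom3}
\end{equation}

Work in eigenbases of $\mu$ and $\nu$. The map $\phi(\Delta/t)$ multiplies the entry $(i,j)$ of $Z^R$ by $\phi(x_iy_j/t)$, where $x_i$ is a ratio of eigenvalues of $\mu$ and $y_j$ is a ratio of eigenvalues of $\nu$. If $\phi$ is the indicator function of $(\theta,\infty)$, the map keeps exactly the entries with $x_i>\theta t/y_j$. By Lemma 2 its norm for $\|\cdot\|_{R,4/3}$ is then at most $c_0$.

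A continuous nondecreasing $\phi$ with values in $[0,1]$ equals $\int_0^1\mathbf 1[\phi>s]\,ds$, so the same bound holds for it. This covers $\chi$. The function $h$ takes values in $[0,1]$, increases up to $x=1/3$ and then decreases. It is thus a difference of two such functions, and $h(\Delta/t)$ has norm at most $2c_0$.

By (\ref{Q}), $\mathcal Q$ has norm at most $K$. Also $\|\tau^{1/2}\|_{R,4/3}=1$ and $\int_0^\infty h(1/t)\,dt/t=\sqrt2\,\pi$. Inserting these bounds in (\ref{mom3}) proves the lemma. \hfill$\square$

\emph{Theorem 1}~~There is an absolute constant $C$ such that every bipartite state $\rho$ with $\operatorname{rank}\rho^R=r$ satisfies
\begin{equation}
\varepsilon_k(\rho)\le\frac{C\,(r-1)}{\ln^2(k+1)}\quad\text{for all integers }k\ge1,\label{tail}
\end{equation}
and
\begin{equation}
E_F(\rho)\le E_P(\rho)\le S_R(\rho)\le5\sqrt{C\,(r-1)} .\label{entropy}
\end{equation}
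One may take $C=4\cdot10^4\,c_0$.

\emph{Proof}~~If $r=1$, Lemma 4 gives $\rho\le\rho_A\otimes\sigma$. Both sides have trace one, so they are equal. Then $\sqrt\rho$ is a product and all the quantities above vanish. Assume now that $r\ge2$.

Let $u$ be real, and let $P$ project onto the negative eigenspace of $\rho-u^2\tau$. Then $\Tr(\rho-u^2\tau)_-=\Tr P(u^2\tau-\rho)\le u^2$. Lemma 1 gives
\begin{equation}
\|f(u)-\sqrt\rho\|_2^2\le\|(\rho-u^2\tau)_--u^2\tau\|_1\le2u^2 .\label{lip}
\end{equation}

We average $f$ against the Jackson kernel $\kappa(u)=\frac3{2\pi}(\sin u/u)^4$. It is a probability density, and
\[
\int_{\mathbb R}|u|\kappa(u)\,du\le\frac3\pi\int_0^\infty\min\{u,u^{-3}\}\,du<1 .
\]
For $T>0$ put $Z_T=\int_{\mathbb R}T\kappa(Tu)f(u)\,du$. By (\ref{lip}),
\begin{equation}
\|Z_T-\sqrt\rho\|_2\le\sqrt2/T .\label{close}
\end{equation}

The function $(\sin u/u)^4$ is the characteristic function of a sum of four independent variables uniform on $[-1,1]$. Hence $\kappa(u)=\sum_n\kappa_nu^{2n}$ with $|\kappa_n|\le\frac3{2\pi}4^{2n}/(2n)!$. Since $f$ has compact support, $Z_T=\sum_n\kappa_nT^{2n+1}M_n$. Lemma 7 gives
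\begin{equation}
\|Z_T\|_{R,4/3}\le B:=3\sqrt2\,TL\,e^{4T\sqrt L}.\label{norm}
\end{equation}

Let $s_1\ge s_2\ge\cdots$ be the singular values of $Z_T^R$. By (\ref{norm}), $s_{k+1}\le B(k+1)^{-3/4}$, and therefore
\[
\sum_{j>k}s_j^2\le s_{k+1}^{2/3}B^{4/3}\le B^2(k+1)^{-1/2}.
\]
Choose $T=x/\sqrt L$ with $x=\frac1{24}\ln(k+1)$, so that $(k+1)^{-1/4}=e^{-6x}$. Together with (\ref{close}) we obtain
\[
\sqrt{\varepsilon_k(\rho)}\le\frac{\sqrt2}T+B(k+1)^{-1/4}=\sqrt{2L}\Big(\frac1x+3xe^{-2x}\Big)\le\frac{2\sqrt{2L}}x ,
\]
where we used $x^2e^{-2x}\le e^{-2}<1/3$. Thus $\varepsilon_k(\rho)\le4608L/\ln^2(k+1)$. Since $L=4c_0r\le8c_0(r-1)$, this proves (\ref{tail}).

For the entropy, let $J$ be a random index with distribution $(\lambda_j)$. For $y>0$, (\ref{tail}) gives
\[
\Pr(\ln J>y)=\varepsilon_{\lfloor e^y\rfloor}(\rho)\le\min\{1,C(r-1)/y^2\}.
\]
Integrating over $y$ gives $\mathbb E\ln J\le2\sqrt{C(r-1)}$. Gibbs' inequality against the distribution $6/(\pi^2j^2)$ then gives
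\[
S_R(\rho)\le2\,\mathbb E\ln J+\ln(\pi^2/6)\le5\sqrt{C(r-1)} .
\]
With (\ref{chain}) this proves (\ref{entropy}). \hfill$\square$

\emph{Example 1.}~~The state $\rho=r^{-1}\sum_{i=1}^r|ii\rangle\langle ii|$ has realignment rank $r$ and $I(A:B)=E_P=S_R=\ln r$. So Lemma 4 is sharp for every $r$. The supremum of $E_P$ at rank $r$ lies between $\ln r$ and $5\sqrt{C(r-1)}$.

The decay in (\ref{tail}) is slow, and one might hope to make it polynomial in $k$ by choosing another purification. The next theorem rules this out, even if unlimited shared randomness is allowed. Its use of random unitaries and groups acting on trees follows the study of tensor norms by Junge and Pisier \cite{JP}.

\emph{Theorem 2}~~There is an absolute constant $m_0$ with the following property. For all integers $r\ge4$ and $m\ge m_0$, there is a state $\rho$ with $\operatorname{rank}\rho^R\le r$ such that
\[
\|\rho-\sigma\|_1\ge\frac1{16m^5}
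\]
for every state $\sigma$ of Schmidt number at most $(r-2)^{m/4}$.

\emph{Proof}~~Put $q=r-2$. Let $\Gamma$ be the free product of $q+1$ groups of order two, with generators $g_1,\dots,g_{q+1}$ and word length $|g|$. Its Cayley graph is the $(q+1)$-regular tree, and there are at most $\frac32q^n$ words of length $n$. Let $\ell$ be the left regular representation. We use three known facts.

(a) If $a$ is supported on words of length $n$, then $\|\sum_ga(g)\ell(g)\|\le(n+1)\|a\|_2$. This is Haagerup's inequality \cite{Haagerup}, and his proof applies to $\Gamma$. Indeed, split the convolution into $n+1$ parts according to the number of cancelled letters. Each part is a direct sum of matrices of Hilbert--Schmidt norm at most $\|a\|_2$.

(b) We have $\|\sum_i\ell(g_i)\|=2\sqrt q$. For real $E$ with $|E|\le q+1$, define the spherical function $\varphi$ by $\varphi(0)=1$, $(q+1)\varphi(1)=E$ and $q\varphi(n+1)+\varphi(n-1)=E\varphi(n)$. Then the kernel $\varphi(|g'g^{-1}|)$ on $\Gamma\times\Gamma$ is positive semidefinite \cite{FN}.

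(c) There are finite-dimensional unitary representations $\pi_N$ of $\Gamma$ such that the normalized trace of $\pi_N(g)$ tends to $0$ for $g\ne e$, and
\[
\Big\|\sum_g\pi_N(g)\otimes a_g\Big\|\longrightarrow\Big\|\sum_g\ell(g)\otimes a_g\Big\|
\]
for every finitely supported family of matrices $a_g$ \cite{CM}. This holds almost surely if the $\pi_N(g_i)$ are independent Haar-random conjugates of $\operatorname{diag}(I_N,-I_N)$.

Take $m\ge10$, $\theta=1/m$ and $E=2\sqrt q\cosh\theta$. Since $\theta\le\frac12\ln q$, we have $E\le q+1$. Solving the recursion gives
\begin{equation}
0<q^{n/2}\varphi(n)=\cosh n\theta+\frac{q-1}{q+1}\,\frac{\cosh\theta\sinh n\theta}{\sinh\theta}\le\frac{\sinh(n+1)\theta}{\sinh\theta}\le(n+1)e^{n/m}.\label{sph}
\end{equation}
For an index $N'=N'(N)\ge N$ chosen below, put
\[
H_N=\sum_{i=1}^{q+1}\pi_N(g_i)\otimes\pi_{N'}(g_i),\qquad
W_N=\sum_{|g|\le m}\varphi(|g|)\,\pi_N(g)\otimes\pi_{N'}(g).
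\]
Both operators are Hermitian. By Fell's absorption principle, $\pi_N\otimes\ell$ is a multiple of $\ell$. So by (c) we can let $N'$ grow fast enough that $\|H_N\|$ and $\|W_N\|$ converge to the corresponding norms in $\ell$. By (a), (b) and (\ref{sph}),
\begin{equation}
\lim\|H_N\|=2\sqrt q,\qquad\lim\|W_N\|\le e\sqrt{3/2}\sum_{n=0}^m(n+1)^2<2m^3 .\label{Wnorm}
\end{equation}

Let $\rho_N$ be the state proportional to $\|H_N\|I-H_N$. Its realignment rank is at most $q+2=r$. The convergence of traces in (c) gives
\begin{equation}
\lim\Tr(\rho_NW_N)=1-\frac{(q+1)\varphi(1)}{2\sqrt q}=1-\cosh\theta\le-\frac1{2m^2}.\label{viol}
\end{equation}

Let $k=\lfloor q^{m/4}\rfloor$. We claim that, for large $N$, every unit vector $\psi$ of Schmidt rank at most $k$ satisfies
\begin{equation}
\langle\psi|W_N|\psi\rangle\ge-\frac1{4m^2}.\label{block}
\end{equation}
Suppose not. Then, along a subsequence, there are isometries $V_N$ from $\mathbb C^k$ into the second factor such that $(I\otimes V_N)^\dagger W_N(I\otimes V_N)$ has an eigenvalue below $-1/(4m^2)$. Pass to a further subsequence along which $\Phi(g)=\lim V_N^\dagger\pi_{N'}(g)V_N$ exists for all $g$. The matrix-valued kernel $\Phi(g'g^{-1})$ is positive semidefinite.

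By (c), each entry of $\Phi$ satisfies $|\sum_ga(g)\Phi(g)_{ij}|\le\|\sum_ga(g)\ell(g)\|$ for finitely supported $a$. By (a) and duality, $\sum_{|g|=n}|\Phi(g)_{ij}|^2\le(n+1)^2$. Applying (a) once more, to each of the $k\times k$ blocks, shows that
\[
Y_n=\varphi(n)\sum_{|g|=n}\ell(g)\otimes\Phi(g)\quad\text{satisfies}\quad\|Y_n\|\le k(n+1)^2\varphi(n).
\]
For $m\ge m_0$, with $m_0$ a large enough absolute constant, (\ref{sph}) therefore gives
\[
\sum_{n>m}\|Y_n\|\le\sum_{n>m}(n+1)^3\big(2^{-1/4}e^{1/m}\big)^n\le\frac1{8m^2}.
\]

So $\sum_{n\ge0}Y_n$ converges in norm. Its kernel is $\varphi(|g'g^{-1}|)\Phi(g'g^{-1})$, which is positive semidefinite by (b) and the Schur product theorem. Hence $Y=\sum_{n\le m}Y_n\ge-1/(8m^2)$. Applying (c) to $cI-Y$ for a large constant $c$ shows that the least eigenvalue of $(I\otimes V_N)^\dagger W_N(I\otimes V_N)$ converges to the bottom of the spectrum of $Y$. This is a contradiction, and (\ref{block}) follows.

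Take $\rho=\rho_N$ with $N$ large. For every $\sigma$ of Schmidt number at most $k$, (\ref{Wnorm})--(\ref{block}) give
\[
2m^3\|\rho-\sigma\|_1\ge\Tr[(\sigma-\rho)W_N]\ge\frac1{8m^2},
\]
which is the assertion. \hfill$\square$

Let $k(r,\delta)$ be the least $k$ such that every state of realignment rank at most $r$, in any dimension, is within trace distance $\delta$ of a state of purification rank at most $k$. Truncating $|\sqrt\rho\rangle$ to $k$ Schmidt terms and normalizing changes it by $\sqrt{\varepsilon_k(\rho)}$ in trace distance. So for $r\ge4$ and small $\delta$, Theorems 1 and 2 give
\begin{equation}
c\,\delta^{-1/5}\ln r\le\ln k(r,\delta)\le\sqrt{Cr}\,\delta^{-1}\label{two}
\end{equation}
with an absolute constant $c>0$.

The two theorems also determine which R\'enyi entropies are controlled by the rank. For order $\alpha\ge1$, the R\'enyi entanglement of purification is bounded by (\ref{entropy}). For $0<\alpha<1$, a purification of R\'enyi entropy $s$ has weight at most $(e^s/k)^{(1-\alpha)/\alpha}$ beyond its first $k$ Schmidt terms. With $k=\lfloor2^{m/4}\rfloor$ and $m\to\infty$, a uniform bound on $s$ would contradict Theorem 2. Hence, for each $r\ge4$, the R\'enyi entanglement of purification is bounded on the states of realignment rank at most $r$ if and only if $\alpha\ge1$.

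\section{Entanglement bounds for multipartite states via the rank of the realignment matrix}

Let $\rho$ be a state on $\mathcal H_1\otimes\cdots\otimes\mathcal H_N$, and let $r_i$ be its realignment rank for party $i$ against the rest. In Ref.~\cite{QGY}, $\rho$ is called semiproduct if it is a product across each of these cuts, that is, if all $r_i=1$. It is proved there that such a state is fully product. Each part of the next theorem extends this to arbitrary ranks.

\emph{Theorem 3}~~For every $N$-partite state $\rho$ the following statements hold.

(1) There are states $\sigma_i$ with $\rho\le r_2\cdots r_N\;\rho_1\otimes\sigma_2\otimes\cdots\otimes\sigma_N$.

(2) For any positive integers $k_1,\dots,k_N$, there are a pure state $\omega$ on $\mathbb C^{k_1}\otimes\cdots\otimes\mathbb C^{k_N}$ and local channels $\Lambda_i$ such that
\[
\frac12\big\|\rho-(\Lambda_1\otimes\cdots\otimes\Lambda_N)(\omega)\big\|_1\le\Big(\sum_{i=1}^N\frac{C\,(r_i-1)}{\ln^2(k_i+1)}\Big)^{1/2}.
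\]

\emph{Proof}~~(1) Lemma 4 gives $\rho\le r_N\,(\Tr_N\rho)\otimes\sigma_N$. Tracing out party $N$ does not increase the other ranks, so the claim follows by induction.

(2) Denote the sum on the right by $\eta$. We may assume $\eta<1$. Consider the Schmidt decomposition of $|\sqrt\rho\rangle$ for $\mathcal H_i\otimes\mathcal H_i'$ against the rest. Let $P_i$ project onto the leading Schmidt vectors in $\mathcal H_i\otimes\mathcal H_i'$, keeping $k_i$ of them or all if there are fewer. The $P_i$ commute, so $P=P_1\otimes\cdots\otimes P_N$ satisfies $I-P\le\sum_i(I-P_i)$. Theorem 1 gives $\langle\sqrt\rho|P|\sqrt\rho\rangle\ge1-\eta$.

The normalization of $P|\sqrt\rho\rangle$ is thus within trace distance $\sqrt\eta$ of $|\sqrt\rho\rangle$. Take it as $\omega$, after identifying the range of $P_i$ with a subspace of $\mathbb C^{k_i}$. Let $\Lambda_i$ undo this identification and trace out $\mathcal H_i'$. Partial traces do not increase the trace distance, so the bound follows. \hfill$\square$

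If all $r_i=1$, part (2) with all $k_i=1$ says that $\rho$ is fully product. Treating the blocks of a partition as single parties extends the $k$-product criterion of Ref.~\cite{QGY} in the same way.

We turn to chains. A state is an MPDO of bond dimension $D$, with open boundaries, if its realignment rank is at most $D$ across every cut $1\ldots i\,|\,i+1\ldots N$. It has a local purification of bond dimension $k$ if it is the reduced state of a matrix product state of bond dimension $k$ with one ancilla at each site \cite{DSPC}.

\emph{Theorem 4}~~Let $\rho$ be an MPDO of bond dimension $D$ on $N$ sites of arbitrary dimensions.

(1) Across every cut of the chain, $I(A:B)\le\ln D$ and $E_F\le E_P\le S_R\le5\sqrt{C(D-1)}$.

(2) For every $0<\delta<1$, the state $\rho$ is within trace distance $\delta$ of a state with a local purification of bond dimension at most $\exp\big(\sqrt{2CN(D-1)}/\delta\big)$.

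\emph{Proof}~~Part (1) is Lemma 4 and Theorem 1. For (2) we use Lemma 1 of Ref.~\cite{VC}: for a unit vector $\psi$ on a chain there is a matrix product vector $\psi_k$ of bond dimension $k$ with $\|\psi-\psi_k\|^2\le2\sum_i\varepsilon_k^{(i)}$. Here $\varepsilon_k^{(i)}$ is the weight beyond $k$ Schmidt terms at the $i$th cut.

Take $\psi=|\sqrt\rho\rangle$, and let $k$ be the integer part of the stated bound. Then (\ref{tail}) gives $\|\psi-\psi_k\|\le\delta$. The trace distance between $\psi$ and the normalization of $\psi_k$ is the sine of the angle between them, which is at most $\|\psi-\psi_k\|$. Tracing out the ancillas finishes the proof. \hfill$\square$

For fixed $D$ and $\delta$ this bond dimension is $e^{O(\sqrt N)}$, whereas the general bound for $N$ qubits is $2^N$. Our last example is an explicit MPDO which shows that the exponent $2$ in (\ref{tail}) cannot be raised above $3$.

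\emph{Example 2.}~~Let $U$ be the cyclic shift of $N=2n$ qubits, and let $\rho$ be the state proportional to $2I-U-U^\dagger$. Across any cut of the chain, $U$ is one swap times local permutations. So $\rho$ is an MPDO of bond dimension at most $9$. The Fourier series of $|1-e^{i\theta}|$ gives
\[
\sqrt\rho=\frac1{\sqrt{2\cdot4^n-4}}\sum_{j\in\mathbb Z}\frac4{\pi(1-4j^2)}\,U^j .
\]

Fix $m$ and put $V=2^{-n}\sum_{j=m}^{2m}U^j$. Since $\Tr U^j=2^{\gcd(j,2n)}$, the operators $2^{-n}U^j$ become orthonormal as $n\to\infty$. Hence
\[
\lim\|V\|_2=\sqrt{m+1},\qquad\lim|\Tr(V^\dagger\sqrt\rho)|=\sum_{j=m}^{2m}\frac{2\sqrt2}{\pi(4j^2-1)}\ge\frac1{18m}.
\]

Across the middle cut, and for $j\le n$, the operator $U^j$ is a swap of $j$ pairs of qubits times local permutations. So all nonzero singular values of $(2^{-n}U^j)^R$ equal $2^{-j}$. Let $Z$ be the best approximation of $\sqrt\rho$ with realignment rank at most $k=2^m$. Then $\|Z\|_{R,1}\le\sqrt k$, and so $|\Tr(V^\dagger Z)|\le2^{1-m/2}$. For large $m$ and then large $n$, the Cauchy--Schwarz inequality gives
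\[
\varepsilon_k(\rho)\ge\frac{|\Tr V^\dagger(\sqrt\rho-Z)|^2}{\|V\|_2^2}\ge\frac1{400\,m^3}=\frac1{400\,(\log_2k)^3}.
\]

\section{Conclusion}

We have shown that the rank $r$ of the realignment matrix controls the correlations of a quantum state in every dimension. The mutual information is at most $\ln r$, and the canonical purification has entanglement entropy $O(\sqrt{r-1})$. To any fixed accuracy, the state can be prepared locally from a shared state whose size depends only on $r$. The bipartite and multipartite product criteria are the case $r=1$, and an area law for all MPDOs is a direct consequence. For $r\ge4$, the R\'enyi entanglement of purification is bounded by the rank exactly for orders $\alpha\ge1$.

We have not optimized the constant $C$, and three questions remain open. The first is the true growth of the largest entanglement of purification, between $\ln r$ and $\sqrt r$. The second is the exact exponents in (\ref{tail}) and (\ref{two}). The third is whether a lower bound like Theorem 2 holds at $r=3$.

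\end{document}
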